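\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}[1]{{\rm e}^{#1}}
\newcommand{\sumtwo}[2]{\sum_{\substack{#1 \\ #2}}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\caB}{{\mathcal B}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\vspace{2mm}

\title{A short proof of segregation in the asymmetric Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
{\small
{\bf Abstract.} Ueltschi proved that light and heavy electrons separate in the ground
state of the asymmetric Hubbard model, when the total density is not 1, the repulsion is
large, and the heavy electrons hop slowly. We give a short, self-contained proof with
explicit constants. Its main part is a new derivation of the Freericks-Lieb-Ueltschi bound
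for the surface energy of free fermions in an arbitrary lattice domain. One computation,
using Parseval's identity and convexity, covers all densities and all dimensions.

\vspace{1mm}
}

\noindent
{\footnotesize {\it Keywords:} Asymmetric Hubbard model; segregation; eigenvalue sums.}

\vspace{1mm}
\noindent
{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 82B10, 82B20, 82B26}
\end{quote}

\section{Introduction}

A repulsion that acts on single sites can drive two kinds of lattice electrons into
different macroscopic regions. Whether this happens for the two spin directions of the
Hubbard model \cite{Hub} is a version of the problem of itinerant ferromagnetism. The
question is more tractable when one kind of electron is much heavier than the other.

In the Falicov-Kimball model \cite{FK} the heavy particles do not move at all. Kennedy and
Lieb showed that they form a chessboard when both densities are $\frac12$ \cite{KL}. Away
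from half-filling, segregation was conjectured by Freericks and Falicov \cite{FF}, and it
was established for strong repulsion in every dimension by Freericks, Lieb, and Ueltschi
\cite{FLU,FLU2}. Goldbaum simplified a part of their argument \cite{Gol}. Ueltschi then
showed that segregation survives a small hopping of the heavy particles \cite{Uel}. His
proof quotes the hardest estimates from \cite{FLU}. Here we prove his theorem without
appealing to any of these works.

Fix $d\geq1$, and let $\Lambda\subset\bbZ^d$ be a cube with $L^d$ sites. We write $|x|$ for
the $\ell_1$ norm. The asymmetric Hubbard Hamiltonian is
\begin{equation}
\label{Ham}
H_\Lambda = -\sumtwo{x,y\in\Lambda}{|x-y|=1}
\bigl( c_{x1}^\dagger c_{y1} + t\, c_{x2}^\dagger c_{y2} \bigr)
+ U \sum_{x\in\Lambda} n_{x1} n_{x2},
\end{equation}
where $t\geq0$, $U>0$, and $n_{xj} = c_{xj}^\dagger c_{xj}$. The fermion operators with
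index 1 describe the light particles, and those with index 2 the heavy ones. The particle
numbers are fixed to $N_j = \rho_j|\Lambda|$. We always assume that $0<\rho_1<1$. This is
implicit in \cite{Uel}; otherwise the interaction is a constant and the heavy particles
are free. Segregation is detected by
\begin{equation}
\label{sigma}
\sigma_\Lambda(x) = \frac1{|\Lambda|} \sum_{y\in\Lambda} (n_{y2} - n_{y+x,2})^2 .
\end{equation}
Terms with $y+x\notin\Lambda$ may be dropped, or defined periodically, or defined by
taking outer sites to be empty. The result holds for each of these conventions.

\begin{theorem}[Ueltschi \cite{Uel}]
\label{thmseg}
If $\rho_1+\rho_2\neq1$, there is a number $\alpha>0$, determined by $\rho_1$ and $\rho_2$,
with the following property. For $U > 4d + 3/\alpha$ and $t<\alpha/3$, every normalized
ground state $\Upsilon_\Lambda$ of $H_\Lambda$ with densities $\rho_1,\rho_2$ satisfies
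$$
\bigl( \Upsilon_\Lambda, \sigma_\Lambda(x) \Upsilon_\Lambda \bigr)
\leq \Bigl( 1 + \frac{6d}\alpha \Bigr) \, |x| \, |\Lambda|^{-\frac1d}
\qquad \text{for all } x\in\bbZ^d.
$$
\end{theorem}

The number $\alpha$ is given by \eqref{alpha} below, with $\rho = \frac{\rho_1}{1-\rho_2}$
if $\rho_1+\rho_2<1$, and with $\rho = \frac{1-\rho_1}{\rho_2}$ if $\rho_1+\rho_2>1$.

The mechanism is the one identified in \cite{FLU,Uel}. Each bond on the boundary of the
region free of heavy particles costs the light particles a kinetic energy of at least
$\alpha$. Tunnelling out of this region recovers at most $1/(U-4d)$ per bond, and the motion
of the heavy particles at most $t$. The whole difficulty is to prove the first statement
for regions of arbitrary shape, and this is where our argument is new. We write the energy
as an integral over {\it two} momenta. The average of two band energies, at momenta that
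differ by $p$, is again a band energy, but with hopping amplitudes reduced to
$\cos\frac{p_i}2$. The boundary term is the cost of this reduction.

Section \ref{secsum} contains the one-body estimate. Its constant is compared with earlier
ones in Section \ref{secdisc}, which is not needed afterwards. Theorem \ref{thmseg} is
deduced in Section \ref{secgs}.

\section{Sum of lowest eigenvalues in an arbitrary domain}
\label{secsum}

Li and Yau showed that sums of Dirichlet eigenvalues in the continuum are bounded below by
their bulk term \cite{LY}. Positive corrections were found by Melas \cite{Mel}, and more
recently in \cite{FLP,WX} among others. On the lattice there is a correction proportional to
the boundary of the domain \cite{FLU}. The proofs in \cite{FLU,Gol,Uel} extract a `boundary
vector' from the eigenvalue equation, and show that it has a sizeable component on the
unoccupied eigenvectors. At low densities this is a direct estimate. Intermediate densities
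take a chain of lemmas in \cite{FLU}, and a case analysis of local configurations in
\cite{Gol}. The proof below uses neither the eigenvalue equation nor the local geometry of
the domain.

Let $T$ be the operator $(T\varphi)(x) = -\sum_{y:|y-x|=1}\varphi(y)$ on $\ell_2(\bbZ^d)$,
so that $T+2d$ is the discrete Laplacian. In Fourier space it multiplies by
$\varepsilon_k = -2\sum_{i=1}^d\cos k_i$. All momentum integrals are over the torus
$[-\pi,\pi]^d$, {\it with the measure normalized to 1}. Given $0<\rho<1$, the Fermi level
$\mu\in(-2d,2d)$ and the bulk energy $e(\rho)$ are defined by
\begin{equation}
\rho = \int_{\varepsilon_k<\mu} \dd k, \qquad
e(\rho) = \int_{\varepsilon_k<\mu} \varepsilon_k \,\dd k.
\end{equation}
For hopping amplitudes $s\in[-1,1]^d$ we put
\begin{equation}
\label{G}
G(s) = \int \Bigl| \mu + 2\sum_{i=1}^d s_i \cos k_i \Bigr| \,\dd k,
\qquad g = G(1,\dots,1) = \int |\varepsilon_k-\mu| \,\dd k,
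\end{equation}
and we define
\begin{equation}
\label{alpha}
\alpha(\rho) = \frac{g - G(0,1,\dots,1)}{32d}.
\end{equation}
This number is strictly positive. Indeed, with $z = \mu + 2\sum_{i\geq2}\cos k_i$, the
average of $|z+2\cos k_1|$ over $k_1$ is at least $|z|$, and it is strictly larger when
$|z|<2$. The latter holds near a point where all $\cos k_i = -\mu/2d$, since $z=\mu/d$
there.

For $\Omega\subset\Lambda$, let $\chi$ denote the characteristic function of $\Omega$ and
the corresponding projector, and let $\bar\chi = 1-\chi$. Let $B(\Omega)$ be the number of
bonds of $\bbZ^d$ with exactly one endpoint in $\Omega$. We denote by $S_{\Omega,N}$ the sum
of the $N$ lowest eigenvalues of $T+U\bar\chi$ compressed to $\ell_2(\Lambda)$. By the
variational principle,
\begin{equation}
\label{var}
S_{\Omega,N} = \min \bigl\{ \Tr (T+U\bar\chi)\gamma \;:\; 0\leq\gamma\leq1,\
\Tr\gamma = N,\ \gamma \text{ supported in } \Lambda\times\Lambda \bigr\}.
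\end{equation}
The next theorem is that of \cite{FLU}, with different constants.

\begin{theorem}
\label{thmsum}
Let $\Omega\subset\Lambda$, $0<N<|\Omega|$, and $\rho = N/|\Omega|$. For $U>4d$,
$$
\Bigl( \alpha(\rho) - \frac1{U-4d} \Bigr) B(\Omega)
\;\leq\; S_{\Omega,N} - e(\rho)|\Omega| \;\leq\; B(\Omega).
$$
\end{theorem}

Step 1 below is the usual Schur complement estimate. Step 2 combines the Bessel inequality
of \cite{LY} with a variant of the argument by which Nussbaum and Szko{\l}a bound the error
of a quantum test \cite[Eq.\ (10)]{NS}; the positive and negative parts of $T-\mu$ play the
role of their two hypotheses.

\begin{proof}[Proof of the lower bound]
Write $B = B(\Omega)$, $\alpha=\alpha(\rho)$, $h = T-\mu$, and $h_k = \varepsilon_k-\mu$.
Let $\gamma$ be a minimizer in \eqref{var}.

\smallskip
{\it Step 1: Removing the potential.} Let $u = U-4d$ and $K = \bar\chi h\chi$. Since
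$h\geq-4d$ and $(u\bar\chi+K)^*(u\bar\chi+K)\geq0$, we have
\begin{equation}
\label{square}
h + U\bar\chi \;\geq\; \chi h\chi + K + K^* + u\bar\chi \;\geq\; \chi h\chi - u^{-1}K^*K.
\end{equation}
The matrix $K$ has one entry $-1$ for each boundary bond and no other nonzero entry, so
$\Tr K^*K\gamma \leq B$. Introduce
$$
R = \chi(1-2\gamma)\chi, \qquad \text{which satisfies} \quad R = R^* = \chi R\chi,
\quad \|R\|\leq1.
$$
Then $\chi\gamma\chi = \frac12(\chi-R)$, and \eqref{square} gives
$S_{\Omega,N} - \mu N \geq -\frac12\mu|\Omega| - \frac12\Tr hR - B/u$. Moreover,
$e(\rho)-\mu\rho = \frac12\int(h_k-|h_k|)\,\dd k = -\frac12(\mu+g)$. Hence
\begin{equation}
\label{step1}
S_{\Omega,N} - e(\rho)|\Omega| \;\geq\; \tfrac12\bigl( g|\Omega| - \Tr hR \bigr) - B/u,
\end{equation}
and it remains to show that $\Tr hR \leq g|\Omega| - 2\alpha B$.

\smallskip
{\it Step 2: Two momenta.} Let $\psi_k(x) = \e{\ii kx}$. For a matrix $A$ with finitely many
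nonzero entries, let $\hat A(k,q) = \sum_{x,y} \overline{\psi_k(x)} A(x,y) \psi_q(y)$.
The transform of $\frac12(hR+Rh)$ is $m\hat R$, where $m(k,q) = \frac12(h_k+h_q)$. We use
$R=\chi R=R\chi$, then Parseval's identity, and then $2|ab|\leq|a|^2+|b|^2$:
\begin{equation}
\label{key}
\Tr hR = \Tr \chi\,\frac{hR+Rh}2 = \iint m \, \overline{\hat\chi} \, \hat R
\;\leq\; \frac12 \iint |m|\,|\hat R|^2 + \frac12 \iint |m|\,|\hat\chi|^2 .
\end{equation}
The function $|\hat R(k,q)|$ is symmetric in $k,q$, and
$\int|\hat R(k,q)|^2\,\dd k = \|R\chi\psi_q\|^2 \leq |\Omega|$. Since
$|m|\leq\frac12(|h_k|+|h_q|)$, it follows that
\begin{equation}
\label{first}
\iint |m|\,|\hat R|^2 \;\leq\; \iint |h_q|\,|\hat R(k,q)|^2 \,\dd k\,\dd q
\;\leq\; g|\Omega|.
\end{equation}

\smallskip
{\it Step 3: Reduced hoppings.} In the last integral of \eqref{key} we set $k=q+p$ with
$p\in[-\pi,\pi]^d$. Then $\hat\chi(q+p,q) = f(p) := \sum_{x\in\Omega}\e{-\ii px}$, and
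$$
m(q+p,q) = -\mu - 2\sum_{i=1}^d s_i \cos\bigl( q_i+\tfrac{p_i}2 \bigr),
\qquad s_i = \cos\tfrac{p_i}2 \in [0,1].
$$
Integration over $q$ therefore yields
\begin{equation}
\label{reduced}
\iint |m|\,|\hat\chi|^2 = \int G(s)\,|f(p)|^2 \,\dd p.
\end{equation}
The function $G$ is convex. It is even in each variable (shift $k_i$ by $\pi$), and hence
nondecreasing in each variable on $[0,1]$. Consequently,
$$
G(s) \leq G(s_1,1,\dots,1) \leq s_1 g + (1-s_1)\,G(0,1,\dots,1) = g - 32d\alpha\,(1-s_1).
$$
By symmetry the same bound holds with any $s_i$ in place of $s_1$. We average over $i$ and
use $1-s_i \geq \frac12(1-s_i^2) = \frac18|1-\e{\ii p_i}|^2$, which gives
\begin{equation}
\label{convex}
G(s) \leq g - 4\alpha \sum_{i=1}^d |1-\e{\ii p_i}|^2 .
\end{equation}
By Parseval's identity, $\int|f|^2\,\dd p = |\Omega|$, and
$\int|1-\e{\ii p_i}|^2|f|^2\,\dd p$ is the number of boundary bonds in the direction $i$. So
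\eqref{reduced} is at most $g|\Omega| - 4\alpha B$. Together with \eqref{key} and
\eqref{first}, this shows that $\Tr hR \leq g|\Omega| - 2\alpha B$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $P(x,y) = \int_{\varepsilon_k<\mu}\e{\ii k(x-y)}\,\dd k$ be the projector onto the Fermi
sea. Its diagonal entries are $\rho$, so $\gamma = \chi P\chi$ is admissible in \eqref{var}.
By lattice symmetry, $P(x,y) = -e(\rho)/2d$ when $|x-y|=1$. There are
$2d|\Omega|-B(\Omega)$ ordered pairs of neighbors in $\Omega$, and $\bar\chi\gamma=0$. Thus
$$
S_{\Omega,N} \leq \Tr T\gamma = \frac{e(\rho)}{2d} \bigl( 2d|\Omega| - B(\Omega) \bigr)
\leq e(\rho)|\Omega| + B(\Omega),
$$
because $|e(\rho)|\leq2d$.
\end{proof}

\section{A discussion of the surface energy}
\label{secdisc}

The constant \eqref{alpha} can be evaluated in the two regimes where explicit bounds were
known.

\begin{itemize}
\item Let $d=2$ and $\rho=\frac12$, so that $\mu=0$. Then $g = 16/\pi^2$ and
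$G(0,1) = 4/\pi$, and
$$
\alpha(\tfrac12) = \frac{4-\pi}{16\pi^2} > 5\cdot10^{-3}.
$$
The coefficient obtained in \cite{Gol} is $10^{-13}$. It multiplies the number of boundary
sites, which is at most $B(\Omega)$.

\item Let the density be so low that $\mu\leq-2(d-1)$, and put
$\xi(\rho) = \mu\rho - e(\rho)$. Then $G(0,1,\dots,1) = -\mu$ and $g = -\mu+2\xi(\rho)$, so
that
$$
\alpha(\rho) = \frac{\xi(\rho)}{16d}.
$$
According to \cite[Theorem 2]{Uel}, the best coefficient for $U=\infty$ is at most
$\xi(\rho)/2d$. Ours is thus within a factor 8 of the optimum in every dimension. For
$d\geq2$ it improves on the coefficient $\frac2{27d^3}\xi(\rho)$ found there as $\rho\to0$.
\end{itemize}

\section{Segregation in the ground state}
\label{secgs}

We now follow the strategy of \cite{Uel}, phrased as an operator inequality. The Hilbert
space with particle numbers $N_1,N_2$ is an orthogonal sum of subspaces
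$\mathcal H_\Omega$, where $\Omega\subset\Lambda$ is the set of sites {\it not} occupied by
heavy particles. All these sets have $M = |\Lambda|-N_2$ elements. Let $\caB$ be the
operator that equals $B(\Omega)$ on $\mathcal H_\Omega$.

\begin{proposition}
\label{propB}
Let $\rho_1+\rho_2<1$, $\rho = \frac{\rho_1}{1-\rho_2}$, and $U>4d$. If
$\kappa = \alpha(\rho) - \frac1{U-4d} - t$ is positive, every normalized ground state
$\Upsilon_\Lambda$ with densities $\rho_1,\rho_2$ satisfies
$$
(\Upsilon_\Lambda, \caB\,\Upsilon_\Lambda) \leq \frac{2d}\kappa \, L^{d-1}.
$$
\end{proposition}

\begin{proof}
Write $H_\Lambda = H_\Lambda^0 - t\sum A_{xy}$, where the sum is over the bonds of $\Lambda$
and $A_{xy} = c_{x2}^\dagger c_{y2} + c_{y2}^\dagger c_{x2}$. The operator $H_\Lambda^0$
preserves each $\mathcal H_\Omega$. There it describes $N_1 = \rho M$ free fermions in the
potential $U\bar\chi$, so its lowest eigenvalue is $S_{\Omega,N_1}$. Next,
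$A_{xy}^2 = (n_{x2}-n_{y2})^2$ is a projector. The eigenvalues of $A_{xy}$ thus belong to
$\{0,\pm1\}$, and $A_{xy}\leq A_{xy}^2$. Summing over bonds gives $\sum A_{xy}\leq\caB$.
With the lower bound of Theorem \ref{thmsum} we obtain
\begin{equation}
\label{opineq}
H_\Lambda \geq e(\rho)M + \kappa\,\caB.
\end{equation}

Now let $\Omega_0$ consist of the first $M$ sites of $\Lambda$ in lexicographic order. Its
intersection with any line parallel to an axis is an interval, so
$B(\Omega_0)\leq2dL^{d-1}$. The operators $A_{xy}$ have zero expectation in
$\mathcal H_{\Omega_0}$. By the upper bound of Theorem \ref{thmsum}, the ground state energy
is therefore at most $S_{\Omega_0,N_1} \leq e(\rho)M + 2dL^{d-1}$. The claim follows by
taking the expectation of \eqref{opineq} in $\Upsilon_\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmseg}]
At most $|x|L^{d-1}$ terms of \eqref{sigma} have $y+x\notin\Lambda$, and they contribute at
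most $|x|/L$. Let $\sigma'$ be what remains of $\sigma_\Lambda(x)$ when they are dropped.

The hole-particle transformation $c_{yj}\mapsto(-1)^{|y|}c_{yj}^\dagger$, $j=1,2$, is
implemented by a unitary operator. It preserves $\sigma'$ and the hopping terms, it replaces
each $\rho_j$ by $1-\rho_j$, and it adds $U(|\Lambda|-N_1-N_2)$ to the interaction, which is
a constant at fixed particle numbers. In estimating $\sigma'$ we may therefore assume that
$\rho_1+\rho_2<1$.

On $\mathcal H_\Omega$, the operator $L^d\sigma'$ is a number, and this number is at most
$$
\sum_{y\in\bbZ^d} |\chi(y+x)-\chi(y)| \leq |x|\,B(\Omega).
$$
The inequality is clear for $|x|=1$, and it follows in general by splitting $x$ into $|x|$
unit steps. Take $\alpha = \alpha(\frac{\rho_1}{1-\rho_2})$. The conditions on $U$ and $t$
give $\kappa>\alpha/3$, and Proposition \ref{propB} yields
$(\Upsilon_\Lambda,\sigma'\Upsilon_\Lambda) \leq 6d|x|/(\alpha L)$. Adding $|x|/L$ completes
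the proof.
\end{proof}

Since $\alpha(\rho)$ is continuous in $\rho$, the same proof applies for all large $L$ if
the ratios $N_j/|\Lambda|$ only converge to $\rho_j$.

\end{document}
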